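\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\D{\mathbb{D}}
\def\g{\mathfrak{g}}
\def\cO{\mathcal{O}}
\def\Gr{\mathrm{Gr}}
\def\Un{\mathrm{U}(n)}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\title[Half-harmonic maps into symmetric spaces]{Classification and non-degeneracy of half-harmonic maps into Grassmannians and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

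\begin{document}

\begin{abstract}
We determine all half-harmonic maps from the circle into a complex Grassmannian or a unitary group. They are given by Blaschke--Potapov products, and their energy is an integer. This settles a classification question of G\'erard and Lenzmann. The proof also gives all smooth traveling waves of the half-wave maps equation with Grassmannian target. We then treat an arbitrary compact target with parallel second fundamental form, the exceptional ones included. Every half-harmonic map into such a target is rational and bounds a holomorphic disk. Finally, we compute the Morse index and the nullity of every half-harmonic map into $\Un$, and we find exactly which of these maps are non-degenerate. Degenerate ones exist if and only if $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Harmonic two-spheres in symmetric spaces are algebraic objects. Calabi \cite{Ca} showed this for round spheres, and Uhlenbeck \cite{Uh} for unitary groups and Grassmannians. In dimension one, the conformally invariant counterpart of the Dirichlet energy is
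\begin{equation}\label{energy}
\mathcal E(u)=\|u\|^2:=\sum_{j\in\mathbb Z}|j||u_j|^2,\qquad u=\sum_{j\in\mathbb Z}u_jz^j,\quad z=e^{i\theta}\in\S .
\end{equation}
Its critical points among maps into a closed submanifold $N\subset\R^\ell$ are the half-harmonic maps of Da Lio and Rivi\`ere \cite{DR}. With $D=-i\partial_\theta$ and $\Lambda=|D|$, they solve
\begin{equation}\label{EL}
\Lambda u\perp T_uN\quad\text{on }\S .
\end{equation}
Finite energy solutions are smooth \cite{DR,DP}. Their harmonic extensions are branched minimal disks with free boundary on $N$.

For round spheres the picture is complete. Half-harmonic maps into $\S$ are Blaschke products or their conjugates, see Millot and Sire \cite{MS} and Da Lio \cite{Da}. By the theorems of Nitsche \cite{Ni} and of Fraser and Schoen \cite{FS}, those into higher dimensional spheres lie in a great circle. Lenzmann and Schikorra \cite{LS} classified the traveling waves of the half-wave maps equation into $\S^2$. After the special cases in \cite{SWZ,LS}, Deng, Sun and Wei \cite{DSW} proved that all half-harmonic maps into $\S$ are non-degenerate.

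We are interested in targets of higher rank, and first of all in
\[
\Gr_k(\C^d)=\{U\in\C^{d\times d}:\ U^*=U,\ U^2=I,\ \tr U=d-2k\}.
\]
This is the setting in which G\'erard and Lenzmann \cite{GL} study the half-wave maps equation $\partial_tU=-\frac i2[U,\Lambda U]$. A traveling wave $U(\theta-vt)$ has a profile satisfying
\begin{equation}\label{wave}
[U,\Lambda U]=2v\,DU ,
\end{equation}
and the case $v=0$ is \eqref{EL}. In \cite{GL}, half-harmonic maps into $\Gr_k(\C^d)$ are built from those into $\Gr_1(\C^2)\cong\S^2$, and it is asked whether this gives all of them up to symmetries.

Our first theorem gives the full list. A \emph{Blaschke--Potapov product} of size $r$ is a smooth map $\Theta:\S\to\mathrm U(r)$ which extends holomorphically to the unit disk $\D$. Its degree is the winding number of $\det\Theta$. It is \emph{pure} if $\Theta(0)$ has operator norm less than one. These maps are explicit, see Section \ref{sec:BP}.

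\begin{theorem}\label{thm:Gr}
Let $v\in\R$ and let $U:\S\to\Gr_k(\C^d)$ be smooth and non-constant. Then $U$ solves \eqref{wave} if and only if $|v|<1$ and, after conjugation by a constant unitary matrix,
\begin{equation}\label{normal-Gr}
U=\begin{pmatrix}vI_r&\sqrt{1-v^2}\,\Theta\\ \sqrt{1-v^2}\,\Theta^*&-vI_r\end{pmatrix}\oplus J .
\end{equation}
Here $\Theta$ is a pure Blaschke--Potapov product of size $1\leq r\leq\min\{k,d-k\}$, and $J$ is a constant diagonal matrix with entries $\pm1$. Moreover, $\mathcal E(U)=2(1-v^2)\deg\Theta$.
\end{theorem}

Thus direct sums of $2\times2$ solutions and constants give all half-harmonic maps into projective spaces. They fail to do so whenever $2\leq k\leq d-2$, see Remark \ref{rem:example}. For the unitary group $\Un\subset\C^{n\times n}$ the answer is as follows.

\begin{theorem}\label{thm:Un}
A map $G:\S\to\Un$ is half-harmonic if and only if
\begin{equation}\label{normal-Un}
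G=W\,(\Theta_1\oplus\Theta_2^*\oplus I_{n_0})\,W' ,
\end{equation}
where $W,W'\in\Un$ are constant and $\Theta_j$ is a pure Blaschke--Potapov product of size $n_j\geq0$ and degree $m_j$. In this case $m_j\geq n_j$ and $\mathcal E(G)=m_1+m_2$.
\end{theorem}

Spheres, Grassmannians and unitary groups all have parallel second fundamental form. So do $\mathrm{SO}(n)$, $\mathrm{Sp}(n)$, the Cayley plane, and every Hermitian symmetric space of compact type, in their standard embeddings. The next theorem extends the rigidity of Nitsche, Fraser and Schoen to this whole class.

\begin{theorem}\label{thm:sym}
Let $N\subset\R^\ell$ be a closed connected submanifold with parallel second fundamental form, and let $u:\S\to N$ be half-harmonic. Then $X=\sum_{j\geq1}u_jz^j$ is a rational function, and
\begin{equation}\label{isotropy}
X'(z)\cdot X'(w)=0\qquad\text{for all }z,w\in\D,
\end{equation}
where the product is complex bilinear. Consequently, the harmonic extension of $u$ is a holomorphic curve for an orthogonal complex structure on an affine subspace of $\R^\ell$.
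\end{theorem}

We do not claim an explicit normal form in the generality of Theorem \ref{thm:sym}.

The last part of the paper concerns the linearized problem. As in \cite{DSW}, a half-harmonic map is called \emph{non-degenerate} if each of its Jacobi fields is the derivative of a family of half-harmonic maps.

\begin{theorem}\label{thm:index}
The map $G$ in \eqref{normal-Un} has Morse index and nullity
\begin{align*}
\operatorname{ind}G&=2(n_1m_2+n_2m_1-n_1n_2),\\
\operatorname{nul}G&=n^2+2n_1n_2+2(n_0+n_1)m_1+2(n_0+n_2)m_2 .
\end{align*}
In particular, $G$ is stable if and only if it is holomorphic or anti-holomorphic. It is non-degenerate if and only if
\begin{equation}\label{criterion}
n_0\,(m_1-n_1)(m_2-n_2)=0 .
\end{equation}
\end{theorem}

For $n=1$ this is the theorem of \cite{DSW}. Condition \eqref{criterion} always holds when $n\leq2$, and it fails for $\operatorname{diag}(z^2,\bar z^2,1,\dots,1)$. A comparable dependence on the target was found for harmonic two-spheres by Lemaire and Wood \cite{LW}.

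\subsection{Comments on the proofs}
Our proofs share some features with the scheme of \cite{DSW}. There, the vanishing of a differential of Hopf type gives holomorphicity. Reflection across the boundary then gives rational functions, and a dimension count concludes.

The Hopf differential of $u$ is $X'(z)\cdot X'(z)$. Its vanishing is a single scalar condition, which suffices for the target $\S$ but says little in higher rank. We replace it by the two-point differential $X'(z)X'(w)$, a product of matrices, or by the bracket $[X'(z),X'(w)]$. To show that these vanish, we put a parameter $\tau$ into the reflection. The solution $\Phi$ of $\partial_z\Phi=-\tau X'\Phi$ obeys a reflection formula on $\S$ for every $\tau$ (Lemma \ref{lem:reflect}). A positivity argument shows that $\Phi$ is affine in $\tau$, and the coefficient of $\tau^2$ is a double integral of the two-point differential.

The use of a parameter is modeled on Uhlenbeck's extended solutions \cite{Uh}. It is also related to the Lax pair of G\'erard and Lenzmann \cite{GL0,GL}. Indeed, $\Phi$ is a Wiener--Hopf factor of $I+\tau(U-v)$, and their Lax operator is the Toeplitz operator with symbol $U$.

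For Theorem \ref{thm:sym} we work in the adjoint representation. There the positivity survives on the cone of long root vectors, which is enough to make $\Phi$ quadratic in $\tau$. In Theorem \ref{thm:index}, the holomorphic blocks are handled by the matrix version of the count in \cite{DSW}. The block coupling $\Theta_1$ to $\Theta_2^*$ has no scalar analogue, and we write its second variation as a difference of squares.

\subsection{Structure of the paper}
Section \ref{sec:pre} fixes the notation and proves the reflection formula. Theorems \ref{thm:Gr} and \ref{thm:Un} are proved in Section \ref{sec:class}, Theorem \ref{thm:sym} in Section \ref{sec:sym}, and Theorem \ref{thm:index} in Section \ref{sec:index}. An algebraic inequality used in Section \ref{sec:sym} is verified in the Appendix.

\section{Preliminary}\label{sec:pre}

\subsection{Functions on the unit circle}
Integrals over $\S$ are averages. Matrices carry the Hilbert--Schmidt norm $|\cdot|$, and Hermitian products are linear in the first entry. For a vector or matrix valued function $F$ on $\S$, set
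\[
F_+=\sum_{j>0}F_jz^j,\qquad F_-=\sum_{j<0}F_jz^j .
\]
We call $F$ \emph{holomorphic} if $F_-=0$ and \emph{anti-holomorphic} if $F_+=0$, and we identify it with its extension to $\D$. The Hardy space is $H^2=\{F\in L^2:F_-=0\}$, and $H^2_-$ is its orthogonal complement. Note that $D(F^*)=-(DF)^*$ and
\begin{equation}\label{norm}
\|F\|^2=\langle DF,F\rangle_{L^2}+2\|F_-\|^2 .
\end{equation}
If $U=U^*$, we write $X=U_+$ and $A=DX=zX'$. Then
\begin{equation}\label{A}
\Lambda U=A+A^*,\qquad DU=A-A^* .
\end{equation}

\subsection{Blaschke--Potapov products}\label{sec:BP}
Let $\Theta$ be a Blaschke--Potapov product of size $r$ and degree $m$. The reflection $\Theta(z)=(\Theta(1/\bar z)^*)^{-1}$ shows that it is rational. By Potapov's theorem \cite{Po}, it is a constant unitary matrix times a product of $m$ factors
\[
I-P+\frac{z-a}{1-\bar az}\,P ,
\]
with $a\in\D$ and $P$ an orthogonal projection of rank one. The matrix $\Theta^*D\Theta$ is Hermitian, and $\|\Theta\|^2=\int\tr(\Theta^*D\Theta)=m$. By Parseval's identity, $\Theta$ is pure if and only if $\Theta\xi$ is non-constant for every vector $\xi\neq0$. The model space $K_\Theta=H^2\ominus\Theta H^2$ has dimension $m$, and
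\[
K_\Theta=\{f\in H^2:\Theta^*f\in H^2_-\},\qquad \Theta^*K_\Theta=\{y\in H^2_-:\Theta y\in H^2\}.
\]

By Birkhoff's theorem \cite[Chapter 8]{PS}, there are factorizations
\[
\Theta=B\operatorname{diag}(z^{\chi_i})\,F=\tilde F\operatorname{diag}(z^{\tilde\chi_i})\,\tilde B,\qquad \sum\chi_i=\sum\tilde\chi_i=m .
\]
Here $B,\tilde B$ and their inverses are holomorphic, while $F,\tilde F$ and their inverses are anti-holomorphic.

\begin{lemma}\label{lem:model}
If $\Theta$ is pure, then all $\chi_i,\tilde\chi_i\geq1$. In particular $m\geq r$. Moreover,
\begin{align*}
\Theta^*K_\Theta&=\{F^{-1}p:\ p\text{ a column},\ p_i\in\spn(z^{-1},\dots,z^{-\chi_i})\},\\
\{f^*:f\in K_\Theta\}&=\{\tilde p\tilde F^{-1}:\ \tilde p\text{ a row},\ \tilde p_i\in\spn(1,\dots,z^{1-\tilde\chi_i})\}.
\end{align*}
\end{lemma}

\begin{proof}
Inserting the factorizations into the descriptions above gives both formulas, where a span is zero if the corresponding exponent $\chi_i$ or $\tilde\chi_i$ is at most $0$. For $\xi\in\C^r$ we have $\bar z(I-\Theta^*\Theta(0))\xi\in\Theta^*K_\Theta$ and $(I-\Theta\Theta(0)^*)\xi\in K_\Theta$. By purity, each of these families spans $\C^r$ at every point of $\S$. Hence no span is zero.
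\end{proof}

\subsection{A reflection formula with a parameter}
Let $x$ be a smooth holomorphic matrix function and let $a=Dx$. For $w\in\D$, define $\Phi_w(\tau,z)$ by
\begin{equation}\label{ODE}
\partial_z\Phi_w=-\tau\,x'(z)\,\Phi_w,\qquad\Phi_w(\tau,w)=I .
\end{equation}
It is invertible, entire in $\tau$, holomorphic in $z$ and smooth up to $\S$. We put $\Phi_w^\sharp(\tau,z)=\Phi_w(\bar\tau,z)^*$, which is entire in $\tau$ and anti-holomorphic in $z$.

\begin{lemma}\label{lem:reflect}
Let $\Omega\subset\C$ be a domain symmetric about $\R$. Suppose that $\gamma(\tau,z)$ is smooth on $\Omega\times\S$ and holomorphic in $\tau$, that $\gamma(\bar\tau,z)=\gamma(\tau,z)^*$, and that
\begin{equation}\label{flat}
D\gamma=\tau(\gamma a-a^*\gamma).
\end{equation}
Then there is a holomorphic matrix function $C_w$ on $\Omega$, with $C_w(\bar\tau)=C_w(\tau)^*$, such that
\begin{equation}\label{reflect}
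\gamma\,\Phi_w=(\Phi_w^\sharp)^{-1}C_w(\tau)\quad\text{on }\S .
\end{equation}
For every constant vector $f$, the function $\langle\gamma\Phi_wf,\Phi_wf\rangle$ is anti-holomorphic in $z$, and its extension takes the value $\langle C_w(\tau)f,f\rangle$ at $z=w$.
\end{lemma}

\begin{proof}
On $\S$ we have $D\Phi_w=-\tau a\Phi_w$ and $D\Phi_w^\sharp=\tau\Phi_w^\sharp a^*$. By \eqref{flat}, $C_w=\Phi_w^\sharp\gamma\Phi_w$ is independent of $z$. The function in the last assertion equals $\langle(\Phi_w^\sharp)^{-1}C_wf,\Phi_wf\rangle$, which is anti-holomorphic in $\D$ and has the stated value at $w$.
\end{proof}

\section{Classification for Grassmannians and unitary groups}\label{sec:class}

Let $U:\S\to\Gr_k(\C^d)$ be smooth. Differentiating $U^2=I$ gives $U\,DU+DU\,U=0$. Adding this identity to \eqref{wave} and using \eqref{A}, we see that \eqref{wave} is equivalent to
\begin{equation}\label{real}
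(U-v)A=A^*(U-v).
\end{equation}

\begin{proposition}\label{prop:Hopf}
If $U$ solves \eqref{wave}, then $X'(z)X'(w)=0$ for all $z,w\in\D$.
\end{proposition}

\begin{proof}
By \eqref{real}, $\gamma=I+\tau(U-v)$ satisfies \eqref{flat} with $x=X$ and $\Omega=\C$. Fix $w\in\D$ and $f\in\C^d$. Let $\omega$ be the harmonic measure of $\D$ at $w$, and set
\[
\rho(\tau)=\int_\S|\Phi_wf|^2\,d\omega .
\]
By subharmonicity, $\rho\geq|f|^2$. Lemma \ref{lem:reflect} gives
\[
\langle C_w(\tau)f,f\rangle=\rho(\tau)+\tau\int_\S\langle(U-v)\Phi_wf,\Phi_wf\rangle\,d\omega ,
\]
and the last integral is real. Since $C_w(0)=I$, the function $\nu(\tau)=(|f|^2-\langle C_w(\tau)f,f\rangle)/\tau$ is entire. It satisfies
\begin{equation}\label{Herglotz}
\Im\nu(\tau)=\frac{\Im\tau}{|\tau|^2}\,\big(\rho(\tau)-|f|^2\big).
\end{equation}
Thus $\Im\nu$ is a nonnegative harmonic function in the upper half-plane which vanishes on $\R$. Hence $\Im\nu=c\,\Im\tau$ for a constant $c\geq0$, and \eqref{Herglotz} becomes $\rho(\tau)=|f|^2+c|\tau|^2$.

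By Liouville's theorem in $L^2(\omega)$, $\Phi_w$ is affine in $\tau$. So $\Phi_w=I-\tau(X(z)-X(w))$, and the coefficient of $\tau^2$ in \eqref{ODE} reads $X'(z)(X(z)-X(w))=0$. Now differentiate in $w$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Gr}}]
Suppose $U$ solves \eqref{wave}. Proposition \ref{prop:Hopf} says that $U_jU_l=0$ for all $j,l\geq1$. Therefore the spaces
\[
E_1=\sum_{j\geq1}\ran U_j,\qquad E_2=\sum_{j\geq1}\ran U_j^*
\]
are orthogonal. Let $E_0=(E_1\oplus E_2)^\perp$, and let $U^{pq}:E_q\to E_p$ be the blocks of $U$. For $j\geq 1$, $U_j$ maps $E_2$ into $E_1$ and vanishes on $E_2^\perp$. So all blocks are constant, except for the holomorphic block $Y=U^{12}$ and its adjoint $U^{21}$. By the definition of $E_1$ and $E_2$, a constant matrix $M$ with $MY'\equiv0$ or $Y'M\equiv0$ is zero.

The right side of \eqref{real} has range in $E_2$. Hence $(U^{11}-v)Y'=0$ and $U^{01}Y'=0$, that is,
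\[
U^{11}=vI,\qquad U^{01}=0 .
\]
The blocks $(1,0)$ and $(1,2)$ of $U^2=I$ now read $YU^{20}=0$ and $Y(v+U^{22})=0$. Differentiating them gives $U^{20}=0$ and $U^{22}=-vI$. The blocks $(1,1)$ and $(2,2)$ then give
\[
YY^*=(1-v^2)I,\qquad Y^*Y=(1-v^2)I .
\]
Since $Y$ is non-constant, $|v|<1$ and $\dim E_1=\dim E_2=:r$. Thus $\Theta=Y/\sqrt{1-v^2}$ is a Blaschke--Potapov product. It is pure, because $Y'\xi\equiv0$ forces $\xi=0$. This proves \eqref{normal-Gr}. Its first summand has the eigenvalues $1$ and $-1$ with multiplicity $r$ each, so $r\leq\min\{k,d-k\}$.

Conversely, for $U$ as in \eqref{normal-Gr}, the only nonzero block of $(U-v)A$ is the diagonal block $(1-v^2)\Theta^*D\Theta$. It is Hermitian, so \eqref{real} holds. The energy is $2(1-v^2)\|\Theta\|^2$.
\end{proof}

\begin{remark}\label{rem:example}
Take $v=0$ and
\[
\Theta=\frac1{\sqrt2}\begin{pmatrix}z^2&z\\-z&1\end{pmatrix}.
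\]
The Fourier coefficients of \eqref{normal-Gr} are then such that $U_2U_1^*$ is nonzero and nilpotent. For a direct sum of $2\times2$ solutions and constants, $U_2U_1^*$ is a normal matrix. So for $2\leq k\leq d-2$ there are half-harmonic maps which are not conjugate to any such sum.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Un}}]
Equation \eqref{EL} says that $G^*\Lambda G$ is Hermitian. This holds for \eqref{normal-Un}. The claims on $\mathcal E(G)$ and $m_j$ follow from Section \ref{sec:BP}.

Conversely, let $G$ be half-harmonic and non-constant. Then $U=\left(\begin{smallmatrix}0&G\\G^*&0\end{smallmatrix}\right)$ solves \eqref{wave} with $v=0$. The relations $U_jU_l=0$ become
\begin{equation}\label{coeff}
G_jG_{-l}^*=0,\qquad G_{-j}^*G_l=0\qquad(j,l\geq1).
\end{equation}
Put $R_\pm=\sum_{j\geq1}\ran G_{\pm j}$ and $S_\pm=\sum_{j\geq1}\ran G_{\pm j}^*$. Then $R_+\perp R_-$ and $S_+\perp S_-$. In the previous proof we have $E_1=R_+\times S_-$ and $E_2=R_-\times S_+$. Since $U$ exchanges $E_1$ and $E_2$, we get $GS_\pm=R_\pm$ at each point of $\S$. The map $G$ is holomorphic on $S_+$, anti-holomorphic on $S_-$, and constant on $(S_+\oplus S_-)^\perp$. The first two blocks are pure, since $G\xi$ is non-constant for $0\neq\xi\in S_\pm$.
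\end{proof}

\section{Targets with parallel second fundamental form}\label{sec:sym}

We use the theorem of Ferus \cite{Fe}, see also \cite{St}. Up to a rigid motion, a closed connected submanifold with parallel second fundamental form is a product of standardly embedded symmetric $R$-spaces, lying in mutually orthogonal subspaces. Each factor has the form $\operatorname{Ad}(K)\eta\subset\mathfrak p$. Here $\mathfrak k\oplus\mathfrak p$ is a Cartan decomposition of a real simple Lie algebra, $K$ is the connected group with Lie algebra $\mathfrak k$, and $\ad\eta$ has eigenvalues in $\{0,\pm2\}$. The metric of $\mathfrak p$ is a multiple of the Killing form.

Equation \eqref{EL} splits over the factors, so it suffices to treat one of them. At a point $U$, its tangent space is $[\mathfrak k,U]$ and its normal space is the centralizer of $U$ in $\mathfrak p$. On the complexified Lie algebra, let $*$ be the antilinear map equal to $1$ on $\mathfrak p$ and to $-1$ on $\mathfrak k$. It preserves each simple ideal. Projecting onto these ideals, we are reduced to a smooth map $U:\S\to\g$ into a complex simple Lie algebra, with
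\begin{equation}\label{Lie}
U^*=U,\qquad\operatorname{spec}(\ad U)\subset\{0,\pm2\},\qquad DU\in\ran(\ad U),\qquad[U,\Lambda U]=0 .
\end{equation}
We may assume that $U$ is non-constant.

Let $\kappa$ be the invariant form of $\g$ for which long roots have square length $2$. Then $\langle\xi,\zeta\rangle=\kappa(\xi,\zeta^*)$ is a Hermitian product, and $(\ad\xi)^*=\ad(\xi^*)$. Let $\cO$ be the adjoint orbit of a long root vector, that is, the minimal nilpotent orbit \cite{CM}. It is a connected complex manifold which spans $\g$, and $\cO\cup\{0\}$ is a closed cone. Its elements satisfy
\begin{equation}\label{extremal}
[e,[e,\xi]]=-2\kappa(e,\xi)\,e\qquad(e\in\cO,\ \xi\in\g).
\end{equation}
By the invariance of $\kappa$, this gives
\begin{equation}\label{extremal2}
\kappa([\xi,[\zeta,e]],e)=-2\kappa(e,\xi)\,\kappa(e,\zeta).
\end{equation}

Let $P^+,P^0,P^-$ be the spectral projections of $\ad U$ for the eigenvalues $2,0,-2$.

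\begin{lemma}\label{lem:cone}
Every $f\in\cO$ satisfies $|P^0f|^2\geq2|P^+f||P^-f|$.
\end{lemma}

This inequality is suggested by the fact that the Iwasawa decomposition extends holomorphically to the crown domain \cite{Hu,KS}. A direct proof is given in the Appendix.

For $\tau\in\Omega=\C\setminus\{\pm1\}$, define
\[
\gamma=\lambda P^++P^0+\lambda^{-1}P^-,\qquad\lambda=\frac{1+\tau}{1-\tau}.
\]

\begin{lemma}\label{lem:flat}
The loop $\gamma$ satisfies \eqref{flat} with $x=\ad X$.
\end{lemma}

\begin{proof}
By analyticity we may take $\tau=\tanh s$ with $s\in\R$. Then $\gamma=\exp(s\ad U)$ is an automorphism of $\g$. By \eqref{A} and \eqref{Lie}, $P^0A^*=P^0A$ and $P^\pm A^*=-P^\pm A$. Hence $DU=2(P^+A+P^-A)$. The formula for the derivative of the exponential gives
\[
\gamma^{-1}D\gamma=\ad\big((1-\lambda^{-1})P^+A+(\lambda-1)P^-A\big).
\]
On the other hand, with $a=\ad A$,
\[
a-\gamma^{-1}a^*\gamma=\ad(A-\gamma^{-1}A^*)=\ad\big((1+\lambda^{-1})P^+A+(1+\lambda)P^-A\big).
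\]
Since $\tau=(\lambda-1)/(\lambda+1)$, the first expression is $\tau$ times the second.
\end{proof}

\begin{proposition}\label{prop:quadratic}
For every $w\in\D$, $\Phi_w$ is a polynomial of degree at most two in $\tau$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $f\in\cO$ and put $\mu(\tau)=\langle C_w(\tau)f,f\rangle$. We claim that $\mu(\tau)\notin(-\infty,0]$ when $\Im\tau>0$.

In this case $\Im\lambda>0$. Since $\Phi_w$ takes values in the adjoint group, $F=\Phi_wf$ lies in $\cO$. On $\S$ we have
\[
\langle\gamma F,F\rangle=\lambda|P^+F|^2+|P^0F|^2+\lambda^{-1}|P^-F|^2 .
\]
Suppose this number is real. Then $|P^-F|=|\lambda||P^+F|$. If $P^+F=0$, it equals $|F|^2>0$. Otherwise, by Lemma \ref{lem:cone}, it is at least $2(\Re\lambda+|\lambda|)|P^+F|^2>0$. So $\langle\gamma F,F\rangle$ omits $(-\infty,0]$ on $\S$. By the argument principle, so does its anti-holomorphic extension. The claim follows from Lemma \ref{lem:reflect}.

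\emph{Step 2.} We show that $C_w(\tau)=O(|\tau|^2)$ as $\tau\to\infty$.

The function $\sqrt\mu$ has positive real part in the upper half-plane, and $\mu(\bar\tau)=\overline{\mu(\tau)}$. The Herglotz representation therefore gives $|\mu(\tau)|\leq c|\tau|^4/|\Im\tau|^2$ for $|\tau|\geq2$. On $|\tau|=R$ we have $|1-\tau^2/R^2|=2|\Im\tau|/R$. Apply the maximum principle to $(1-\tau^2/R^2)^2\mu(\tau)$ on $2\leq|\tau|\leq R$. It yields $|\mu|\leq c'R^2$ on $|\tau|=R/2$.

It remains to see that the functionals $M\mapsto\langle Mf,f\rangle$, $f\in\cO$, span the dual of $\operatorname{End}\g$. Suppose they all vanish at $M$. The function $\langle Mf,f'\rangle$ on $\cO\times\cO$ is holomorphic in $f$, anti-holomorphic in $f'$, and zero on the diagonal. So it vanishes, and $M=0$.

\emph{Step 3.} Write $\Phi=\Phi_0$, so that $\Phi_w(\tau,z)=\Phi(\tau,z)\Phi(\tau,w)^{-1}$. Consider
\[
\Psi(\tau,z,w)=\Phi^\sharp(\tau,z)^{-1}\,C_0(\tau)\,\Phi(\tau,w)^{-1}.
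\]
Then $\Psi(\tau,w,w)=C_w(\tau)$. For $j\geq3$, the coefficient of $\tau^j$ in the Laurent series of $\Psi$ on $|\tau|>1$ is anti-holomorphic in $z$ and holomorphic in $w$. By Step 2 it vanishes for $z=w$. Hence it vanishes for all $z\in\overline\D$ and $w\in\D$.

For $z\in\S$, \eqref{reflect} gives $\Psi=\gamma\Phi_w$. As $\gamma^{-1}$ is bounded near $\tau=\infty$, we get $\Phi_w=O(|\tau|^2)$ on $\S$. So the Taylor coefficients of $\Phi_w$ of order at least three vanish on $\S$, and hence in $\D$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sym}}]
\emph{Vanishing of the two-point differential.} Fix $w$, and put $Z=X(z)-X(w)$ and $Y=\frac12\int_w^z[X',Z]$. By \eqref{ODE} and Proposition \ref{prop:quadratic},
\[
\Phi_w=I-\tau\ad Z+\tau^2\big(\tfrac12(\ad Z)^2+\ad Y\big).
\]
Now $\Phi_w$ is orthogonal for $\kappa$, while $\ad Z$ and $\ad Y$ are skew. The coefficient of $\tau^3$ in $\Phi_w^T\Phi_w=I$ is therefore
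\[
\ad Z\ad Y+\ad Y\ad Z=0 .
\]
By \eqref{extremal2}, $\kappa(e,Z)\kappa(e,Y)=0$ for all $e\in\cO$. Since $\cO$ is a connected complex manifold spanning $\g$, at each $z$ either $Z=0$ or $Y=0$. The zeros of $Z$ are isolated, so $Y\equiv0$. Differentiating in $z$ and in $w$, we obtain
\[
[X'(z),X'(w)]=0 .
\]
It follows that $\Phi_w=\exp(-\tau\ad Z)$, so $(\ad Z)^3=0$. Taking $w=0$, we see that the operators $\ad X(z)$ are nilpotent. They also commute, so $\tr(\ad X(z)\ad X(w))=0$. Summing over the simple ideals and the factors of $N$, we get \eqref{isotropy}.

\emph{Rationality.} Let $\sigma=P^0-P^+-P^-$, the value of $\gamma$ at $\tau=\infty$. It is smooth and $\sigma^2=I$. So the Toeplitz operator with symbol $\sigma$ is Fredholm, and its kernel
\[
\mathcal V=\{F\in H^2:\sigma F\in H^2_-\}
\]
has finite dimension. By \eqref{reflect}, $\gamma\Phi_w$ is anti-holomorphic. Dividing by $\tau^2$ and letting $\tau\to\infty$ shows that $\sigma(\ad Z)^2$ is anti-holomorphic. Since $Z$ vanishes at $w$ and $(z-w)^{-1}\in H^2_-$, we get $(\ad Z)^2e/(z-w)\in\mathcal V$ for all $e\in\cO$ and $w\in\D$.

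Fix $e\in\cO$ and let $\varphi=\kappa(e,X)$. By \eqref{extremal2}, the functions
\[
z\mapsto\frac{(\varphi(z)-\varphi(w))^2}{z-w},\qquad w\in\D,
\]
span a finite dimensional space. Suppose $\varphi$ is not rational. Then there is a $\C(z)$-linear map $L$ from the meromorphic functions on $\D$ to $\C(z)$ with $L1=0$ and $L\varphi=1$. Put $p=L(\varphi^2)$. The rational functions $(p(z)-2\varphi(w))/(z-w)$ span a finite dimensional space, so their poles lie in a fixed finite set. Hence $2\varphi(w)=p(w)$ for all but finitely many $w$, a contradiction. As $\cO$ spans $\g$, $X$ is rational.

Finally, let $\mathfrak a\subset\C^\ell$ be the span of the values of $X$. By \eqref{isotropy}, $\xi\mapsto(\xi+\bar\xi)/\sqrt2$ is an isometry from $\mathfrak a$ into $\R^\ell$. It carries the complex structure of $\mathfrak a$ to its image, and $u_0+X+\bar X$ is holomorphic for that structure.
\end{proof}

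\begin{remark}
Let $N$ be the unit sphere and $u$ non-constant. Then $\Lambda u=\rho u$ with $\rho>0$. Hence $u=Y+\bar Y$ with $Y$ holomorphic and $\mathfrak a$-valued, and $DY=\rho Y$. So $Y$ stays in a complex line, which is the theorem of \cite{Ni,FS} for Euclidean balls.
\end{remark}

\section{Index, nullity and non-degeneracy}\label{sec:index}

Let $G:\S\to\Un$ be half-harmonic and let $h$ be a smooth Hermitian matrix function. Then $\mathcal E(Ge^{i\varepsilon h})=\mathcal E(G)+\varepsilon^2Q(h)+O(\varepsilon^3)$, where
\begin{equation}\label{Q}
Q(h)=\|Gh\|^2-\int_\S\tr(G^*\Lambda G\,h^2).
\end{equation}
The index of $G$ is the index of $Q$. The Jacobi fields are the fields $iGh$ with $h$ in the null space of the bilinear form of $Q$. We call a Jacobi field \emph{integrable} if it is the derivative of a family of half-harmonic maps.

\begin{lemma}\label{lem:holo}
Let $G=\Theta$ be a Blaschke--Potapov product of size $r$ and degree $m$, not necessarily pure. Then $Q(h)=2\|(\Theta h)_-\|^2$. The nullity is $r^2+2rm$, and every Jacobi field is integrable.
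\end{lemma}

\begin{proof}
The formula follows from \eqref{norm}, because $\langle Dh,h\rangle_{L^2}=0$ for Hermitian $h$. So $h$ is in the null space if and only if $\Theta h$ is holomorphic. As in \cite{DSW}, $h$ is then meromorphic in $\D$ and extends by reflection to a rational function. More precisely, $h=h_-+h_0+(h_-)^*$, where $h_0$ is any Hermitian matrix and the $r$ columns of $h_-$ are any elements of $\Theta^*K_\Theta$. This gives the nullity.

For such $h$, the map $F_\varepsilon=\Theta(I+i\varepsilon h)$ is holomorphic, and $F_\varepsilon^*F_\varepsilon=I+\varepsilon^2h^2$. Consider $O\mapsto O^*O$, from holomorphic $H^1$ functions with $O(0)$ Hermitian to Hermitian $H^1$ functions. Its differential at $I$ is an isomorphism. Hence $I+\varepsilon^2h^2=O_\varepsilon^*O_\varepsilon$, with $O_\varepsilon$ holomorphic, smooth in $\varepsilon$, and equal to $I$ up to order $\varepsilon^2$. The maps $F_\varepsilon O_\varepsilon^{-1}$ are holomorphic, continuous and unitary on $\S$. By reflection they are Blaschke--Potapov products. Their derivative at $\varepsilon=0$ is $i\Theta h$.
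\end{proof}

By complex conjugation, the analogous statement holds for anti-holomorphic $G$.

From now on $G=\Theta_1\oplus\Theta_2^*\oplus I_{n_0}$, and the blocks are labeled $1,2,0$. Since $G$ and $G^*\Lambda G$ are block diagonal, $Q$ is the direct sum of its restrictions to the blocks $(p,q)$, each taken together with its adjoint $(q,p)$. Only the block $(1,2)$ is not covered by Lemma \ref{lem:holo}.

\begin{lemma}\label{lem:mixed}
On the block $(1,2)$, the form $Q$ has real index $2(n_1m_2+n_2m_1-n_1n_2)$. Its null space has real dimension $4n_1n_2$ and consists of the functions $C+\Theta_1^*C'\Theta_2^*$ with $C,C'$ constant.
\end{lemma}

\begin{proof}
We write $h$ for the block itself, which is an arbitrary smooth $n_1\times n_2$ matrix function. By \eqref{Q},
\[
Q=\|\Theta_1h\|^2+\|h\Theta_2\|^2-\int\tr(h^*\Theta_1^*D\Theta_1\,h)-\int\tr(h\,D\Theta_2\,\Theta_2^*h^*).
\]
Applying \eqref{norm} to the first two terms gives
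\begin{equation}\label{Q12}
\tfrac12Q=\|h_+\|^2-\|h_-\|^2+\|(\Theta_1h)_-\|^2+\|(h\Theta_2)_-\|^2 .
\end{equation}

Regard multiplication by $h$ as a $3\times3$ block operator
\[
H^2_-\oplus K_{\Theta_2}\oplus\Theta_2H^2\ \longrightarrow\ \Theta_1^*H^2_-\oplus\Theta_1^*K_{\Theta_1}\oplus H^2 .
\]
Let $s_{pq}$ be the squared Hilbert--Schmidt norm of the block in row $p$ and column $q$. For any smooth $F$, the quantity $\|F_-\|^2$ is the squared Hilbert--Schmidt norm of the compression of $F$ from $H^2$ to $H^2_-$. The same holds for $\|F_+\|^2$ with the two spaces exchanged. Hence
\begin{gather*}
\|h_+\|^2=s_{31},\qquad\|h_-\|^2=s_{12}+s_{13}+s_{22}+s_{23},\qquad\|(\Theta_1h\Theta_2)_-\|^2=s_{13},\\
\|(\Theta_1h)_-\|^2=s_{12}+s_{13},\qquad\|(h\Theta_2)_-\|^2=s_{13}+s_{23}.
\end{gather*}
Let $b(h):K_{\Theta_2}\to\Theta_1^*K_{\Theta_1}$ be the middle block. Then \eqref{Q12} becomes
\begin{equation}\label{squares}
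\tfrac12Q=\|h_+\|^2+\|(\Theta_1h\Theta_2)_-\|^2-|b(h)|^2 .
\end{equation}

Let $\mathcal K$ be the space on which the first two terms vanish. Note that $b(h)=0$ if $h$ is holomorphic or if $\Theta_1h\Theta_2$ is anti-holomorphic. Given $h$, put $\tilde h=h-h_+$. Then
\[
\tilde h-\Theta_1^*(\Theta_1\tilde h\Theta_2)_-\Theta_2^*\in\mathcal K .
\]
Thus every $h$ can be written $h'+h''$ with $h'\in\mathcal K$ and $b(h'')=0$. Pairing $h$ with $h'$ and with $h''$ in \eqref{squares} shows that the null space is $\mathcal K\cap\ker b$. Moreover, $Q\geq0$ on $\ker b$ and $Q=-2|b|^2$ on $\mathcal K$. So the complex index is the rank of the linear map $h\mapsto b(h)$, and the complex nullity is $\dim\mathcal K$ minus this rank.

We count with Lemma \ref{lem:model}, using $F,\chi$ for $\Theta_1$ and $\tilde F,\tilde\chi$ for $\Theta_2$. We have $h\in\mathcal K$ if and only if the $(i,j)$ entry of $Fh\tilde F$ lies in $\spn(1,\dots,z^{-\chi_i-\tilde\chi_j})$. Therefore
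\[
\dim\mathcal K=\sum_{i,j}(\chi_i+\tilde\chi_j+1)=n_2m_1+n_1m_2+n_1n_2 .
\]
Next, $\langle b(h)f,y\rangle=\langle h,yf^*\rangle_{L^2}$. So the rank is the dimension of the span of the products $yf^*$, with $y\in\Theta_1^*K_{\Theta_1}$ and $f\in K_{\Theta_2}$. Since all exponents are at least one, this span consists of the matrices $F^{-1}M\tilde F^{-1}$ with $M_{ij}\in\spn(z^{-1},\dots,z^{1-\chi_i-\tilde\chi_j})$. Its dimension is $n_2m_1+n_1m_2-n_1n_2$.

The complex nullity is thus $2n_1n_2$. The functions $C+\Theta_1^*C'\Theta_2^*$ come from right and left multiplication by constant unitary matrices, so they lie in the null space. If one of them vanishes, then $|C|=|C'|$ and $C=-\Theta_1(0)^*C'\Theta_2(0)^*$. By purity, $C=C'=0$. Hence they fill the null space.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:index}}]
Apply Lemma \ref{lem:holo} to $\Theta_1\oplus I_{n_0}$ and to $\Theta_2^*\oplus I_{n_0}$, and use Lemma \ref{lem:mixed} for the remaining block. The index comes from the block $(1,2)$ alone. Since $m_j\geq n_j$, it is positive exactly when $n_1n_2>0$. The block $(0,0)$ has been counted twice, so the nullity is
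\[
\sum_{j=1,2}\big[(n_0+n_j)^2+2(n_0+n_j)m_j\big]-n_0^2+4n_1n_2 .
\]
This is the stated formula.

Suppose \eqref{criterion} holds. After exchanging the roles of $\Theta_1$ and $\Theta_2$ if necessary, $n_0(m_2-n_2)=0$. By Lemma \ref{lem:holo}, the block $(2,0)$ has nullity $2n_0(n_2+m_2)=4n_0n_2$. Its null space is therefore filled by the functions $C+\Theta_2C'$, which come from constant unitary matrices. The same holds for the block $(1,2)$ by Lemma \ref{lem:mixed}. So every Jacobi field is the derivative of a family
\[
W_\varepsilon\,(\hat\Theta_{1,\varepsilon}\oplus\Theta_{2,\varepsilon}^*)\,W'_\varepsilon ,
\]
where $\hat\Theta_{1,\varepsilon}$ and $\Theta_{2,\varepsilon}$ are deformations of $\Theta_1\oplus I_{n_0}$ and $\Theta_2$ given by Lemma \ref{lem:holo}. These maps are half-harmonic.

Now suppose $n_0\geq1$, $m_1>n_1$ and $m_2>n_2$. The holomorphic columns $\varphi$ with $\Theta_1^*\varphi$ anti-holomorphic form the space $K_{\Theta_1}\oplus\Theta_1\C^{n_1}$, of dimension $m_1+n_1>2n_1$. Choose such a $\varphi$ outside $\C^{n_1}+\Theta_1\C^{n_1}$. In the same way, choose an anti-holomorphic column $\psi\notin\C^{n_2}+\Theta_2^*\C^{n_2}$ with $\Theta_2\psi$ holomorphic. Fix a unit vector $e$ in the summand $\C^{n_0}$. By Lemma \ref{lem:holo}, there is a Jacobi field $V=iGh$, with $h$ supported in the blocks $(1,0)$, $(2,0)$ and their adjoints, such that
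\[
V^{10}=\varphi e^*,\qquad V^{20}=\psi e^* .
\]

The function $\varphi_+$ is not a linear combination of the columns of $(\Theta_1)_+$. So there are finitely many vectors $\xi_j$ in the summand $\C^{n_1}$, $j\geq1$, with
\[
\sum\xi_j^*G_j=0,\qquad\sum\xi_j^*V_j=e^* .
\]
Likewise there are $\zeta_l$ in the summand $\C^{n_2}$, $l\geq1$, with $\sum\zeta_l^*G_{-l}=0$ and $\sum\zeta_l^*V_{-l}=e^*$. Suppose $V$ is the derivative at $\varepsilon=0$ of half-harmonic maps $G(\varepsilon)$. By \eqref{coeff},
\[
0=\Big(\sum\xi_j^*G_j(\varepsilon)\Big)\Big(\sum\zeta_l^*G_{-l}(\varepsilon)\Big)^*=\varepsilon^2+o(\varepsilon^2).
\]
This is impossible, so $G$ is degenerate.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:cone}}

Write $\g=\g^+\oplus\g^0\oplus\g^-$ for the eigenspaces of $\ad U$, and $f=f^++f^0+f^-$. The spaces $\g^\pm$ are abelian, and $*$ exchanges them. We may assume $f^+\neq0$ and, by scaling, $|f^+|=1$. The vector
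\[
e:=f^+=\lim_{s\to\infty}\exp(-2s)\exp(s\ad U)f
\]
lies in $\cO$. Put $h=[e,e^*]\in\g^0$. By \eqref{extremal}, $(e,h,e^*)$ is an $\mathfrak{sl}_2$-triple with $|h|^2=2$, and $(\ad e)^2$ has range $\C e$. So $\ad h$ has eigenvalues in $\{0,\pm1,\pm2\}$, and the eigenspaces for $\pm2$ are $\C e$ and $\C e^*$. We call these eigenvalues weights.

The components in $\g^0$ and $\g^-$ of the identity $[f,[f,e^*]]=-2f$ are
\[
(2-\ad h)f^0=-[e,[f^0,e^*]],\qquad(2-\ad h)f^-=-[f^0,[f^0,e^*]].
\]
The operator $2-\ad h$ is invertible on $\g^0\oplus\g^-$ and preserves $[e,\g^-]$. The first equation therefore gives $f^0=[\xi,e]$ for some $\xi\in\g^-$. The second shows that $f$ is determined by $e$ and $f^0$. Hence $f=\exp(\ad\xi)e$.

Since $\ad e^*$ vanishes on $\g^-$, the weights on $\g^-$ belong to $\{0,-1,-2\}$, and vectors of weight $0$ in $\g^-$ commute with $e$. So we may take $\xi=y+te^*$, with $y\in\g^-$ of weight $-1$ and $t\in\C$. Then $|[y,e]|=|y|$ and
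\[
f^0=[y,e]-th,\qquad f^-=q-ty-t^2e^*,\qquad q:=\tfrac12[y,[y,e]].
\]
Vectors of different weights are orthogonal, so
\[
|f^0|^2=|y|^2+2|t|^2,\qquad|f^-|^2=|q|^2+|t|^2|y|^2+|t|^4 .
\]
It remains to prove $|q|\leq\frac12|y|^2$.

Put $H=[q,q^*]$. Since $[q,y]=0$, we have
\begin{equation}\label{app}
2|q|^2=\langle[y,e],[y^*,q]\rangle\leq|y|\,|[q^*,y]|,\qquad|[q^*,y]|^2=\langle[H,y],y\rangle .
\end{equation}
The Hermitian elements $U,h,H$ commute, so they lie in a $*$-invariant Cartan subalgebra. Decompose $y=\sum y_\alpha$ and $q=\sum q_\beta$ into root vectors. Let $H_\alpha$ be the element dual to $\alpha$ under $\kappa$. Then
\[
\alpha(H)=\langle[H_\alpha,q],q\rangle=\sum_\beta(\alpha,\beta)|q_\beta|^2 .
\]
A root $\alpha$ occurring in $y$ has $\alpha(h)=-1$, while a root $\beta$ occurring in $q$ has $\beta(h)=0$. So $\alpha\neq\beta$, and distinct roots satisfy $(\alpha,\beta)\leq1$ in our normalization. Hence $\langle[H,y],y\rangle\leq|q|^2|y|^2$. Now \eqref{app} gives $2|q|^2\leq|y|^2|q|$, as required. \qed

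\end{document}
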